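\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Isomorphisms between samples from graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graphon, common induced subgraph, clique number, two-point concentration, Rado graph}
\subjclass[2020]{05C80, 05C60, 60C05}

\begin{abstract}
Let $L_N$ be the size of the largest common induced subgraph of two independent $N$-vertex samples from a graphon $W$. For every $W$, we show that $L_N/\log N$ converges to an explicit limit, possibly infinite. If $W$ is bounded away from $0$ and $1$, with no regularity assumed, then $L_N$ is concentrated on two consecutive values, whose probabilities we determine. The same holds for the clique number. When the graphs grow one vertex at a time, the record-setting common subgraphs are eventually pairwise disjoint. These results answer questions of Chatterjee and Diaconis and of Dole\v{z}al, Hladk\'y and M\'ath\'e. For two different continuous graphons with values in $(0,1)$, we find the limit of $L_N/\log N$ and show that $L_N$ has fluctuations of order at most one. Without continuity, this limit need not exist.
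\end{abstract}

\maketitle

\section{Introduction}
How much do two independent random graphs have in common? If they are infinite, with edges decided by fair coins, the answer is everything: both are copies of the Rado graph. If they have $N$ vertices, the answer is very little. Chatterjee and Diaconis \cite{cd} showed that the size of the largest common induced subgraph is then, with high probability, one of two consecutive integers near $4\log_2N$. They asked what happens in other graph limit models. They also asked whether, as vertices are added, the best common subgraph eventually becomes disjoint from its predecessors. This paper takes up both questions.

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$; see \cite{lovasz}. To sample from it, give the vertices $1,2,\ldots$ independent uniform \emph{types} $x_1,x_2,\ldots$, and join each pair $i,j$ independently with probability $W(x_i,x_j)$. The graph induced on $[N]=\{1,\ldots,N\}$ is $G(N,W)$. Let $\Gamma_1$ and $\Gamma_2$ be independent samples, and let $L_N$ be the number of vertices in a largest common induced subgraph of their restrictions to $[N]$. For a bounded symmetric measurable $w\ge0$, put
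\[
h(w):=\inf_f\iint w(x,y)f(x)f(y)\,dx\,dy,
\]
where $f$ runs over probability densities on $[0,1]$.

\begin{thm}\label{lln}
Let $W$ be any graphon, let $w=-\log(W^2+(1-W)^2)$, and let $h=h(w)$. Then $L_N/\log N\to4/h$ almost surely, where $4/0=\infty$.
\end{thm}

Since $h\le\iint w\le\log2$, the limit is smallest for $W\equiv1/2$, and only for this graphon. For another example, take two communities, with edge probability $1/2$ inside each and $1/10$ between them. Whatever their proportions, $h\doteq0.446$ and $4/h\doteq8.97$, compared with $5.77$ for fair coins.

Our main result is that two-point concentration holds for every graphon that stays away from $0$ and $1$. Let $c_k$ be the chance that two independent copies of $G(k,W)$ are equal as labeled graphs, and let
\[
\lambda_k(N):=\frac{(N)_k^2}{k!}\,c_k,\qquad (N)_k=N(N-1)\cdots(N-k+1).
\]

\begin{thm}\label{twopt}
Let $W$ be any graphon with $\delta\le W\le1-\delta$ for some $\delta>0$. Let $k_N$ be the largest $k$ with $\lambda_k(N)\ge1/N$. Then, as $N\to\infty$,
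\[
\pp(L_N\in\{k_N-1,k_N\})\to1,\qquad \pp(L_N=k_N-1)=e^{-\lambda_{k_N}(N)}+o(1).
\]
Along some subsequence, both values have probability bounded away from zero.
\end{thm}

The earlier results that we know of concern constant edge probabilities. Surya, Warnke and Zhu \cite{swz} proved two-point concentration for $G(N,p)$ and $G(N,q)$; see also \cite{dky}, and \cite{lenoir, hyper} for hypergraphs. In those models the moments can be computed. For a measurable $W$, we can evaluate $c_k$ only up to a factor $e^{o(k^2)}$, whereas passing from $k$ to $k+1$ changes $\lambda_k(N)$ by a factor $e^{O(k)}$. Moreover, the infimum defining $h$ need not be attained, so that the relevant types may lie in sets that shrink as $N$ grows. The proof gets around this with the inequality $c_{k+1}c_{k-1}\ge c_k^2/2$, valid for every graphon, which allows us to compare moments that we cannot compute.

The same method settles the corresponding problem for cliques. Matula \cite{matula} and Bollob\'as and Erd\H{o}s \cite{be} proved two-point concentration for the clique number of $G(N,p)$. Dole\v{z}al, Hladk\'y and M\'ath\'e \cite{dhm} found the first-order asymptotics for $G(N,W)$, and raised the possibility of two-point concentration whenever $W$ is bounded away from $0$ and $1$. Rank-one models were treated in \cite{bch}.

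\begin{thm}\label{clique}
Let $W$ be as in Theorem \ref{twopt}. Let $\mu_k(N)$ be the expected number of $k$-cliques in $G(N,W)$, and let $j_N$ be the largest $k$ with $\mu_k(N)\ge N^{-1/2}$. With probability tending to one, the clique number of $G(N,W)$ is $j_N-1$ or $j_N$. It equals $j_N-1$ with probability $e^{-\mu_{j_N}(N)}+o(1)$.
\end{thm}

Now let the graphs grow. Let $\tau_k$ be the first $N$ with $L_N\ge k$. Let $V_k$ be the set of vertices, of either graph, that belong to some common induced subgraph of size $k$ at time $\tau_k$. For $W$ as in Theorem \ref{twopt}, $\Gamma_1$ and $\Gamma_2$ are almost surely both Rado graphs. The next result shows that their isomorphisms have little to do with the finite champions.

\begin{thm}\label{grow}
Let $W$ be as in Theorem \ref{twopt}. Almost surely, $\tau_{k+1}/\tau_k\to e^{h/4}$, and for all large $k$ the set $V_k$ is disjoint from $V_1\cup\cdots\cup V_{k-1}$. Also, almost surely, every isomorphism $\sigma:\Gamma_1\to\Gamma_2$ satisfies
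\[
\liminf_{N\to\infty}\frac{|\{u\le N:\sigma(u)\le N\}|}{L_N}\le\frac12.
\]
\end{thm}

When $h=0$, Theorem \ref{lln} says only that $L_N$ is superlogarithmic. The following bounds give more information. Let $\pi_k$ be the chance that two independent copies of $G(k,W)$ are isomorphic, and let $z_k:=N^{2k}\pi_k/(k!)^2$.

\begin{thm}\label{order}
Let $W$ be any graphon. Let $k_*$ maximize $z_k$ over $k\ge0$, and let $k^*$ be the least $k$ with $z_k\le1/N$. With probability tending to one, $10^{-7}k_*\le L_N<k^*$. In particular, $L_N$ has order $N^{2/(2+\alpha)}$ if $\pi_k=k^{-\alpha k}e^{O(k)}$, and order $(\log N)^{1/(\gamma-1)}$ if $-\log\pi_k$ has order $k^\gamma$ with $\gamma>1$.
\end{thm}

Finally, suppose that $\Gamma_1$ and $\Gamma_2$ are sampled from different graphons $U$ and $W$. By a \emph{continuous graphon} we mean a continuous symmetric function $\Omega^2\to(0,1)$, where $\Omega$ is a compact metric space and types are drawn from a probability measure of full support. Finite $\Omega$ gives the block models. Write $\eta(q)$ for the entropy of Bernoulli$(q)$ and $D(q\|p)$ for its relative entropy with respect to Bernoulli$(p)$. A \emph{profile} consists of finitely many pairs of types $(x_i,y_i)$, weights $m_i>0$ with sum one, and a symmetric array $q_{ij}\in[0,1]$. For sets $A,B$ of indices, let $m(A):=\sum_{i\in A}m_i$ and
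\begin{align*}
\Phi(A,B):={}&\frac12\sum_{i,j\in A}m_im_jD(q_{ij}\|U(x_i,x_j))+\frac12\sum_{i,j\in B}m_im_jD(q_{ij}\|W(y_i,y_j))\\
&+\frac12\sum_{i,j\in A\cap B}m_im_j\,\eta(q_{ij}).
\end{align*}
Define
\[
\rho(U,W):=\inf_{\text{profiles}}\ \max_{A\cup B\ne\emptyset}\frac{\Phi(A,B)}{m(A)+m(B)}.
\]

\begin{thm}\label{pairs}
Let $U$ and $W$ be continuous graphons. Then $L_N/\log N\to1/\rho(U,W)$ in probability. Moreover, there are integers $\ell_N$ and constants $C,c>0$ such that
\[
\pp(|L_N-\ell_N|\ge r)\le Ce^{-cr}\quad\text{for all $N$ and $r$.}
\]
On the other hand, there is a measurable $W$ with values in $\{0.01,0.99\}$ such that, for $U\equiv1/2$, the ratio $L_N/\log N$ has no limit in probability.
\end{thm}

Theorems \ref{lln} and \ref{twopt} are proved in Section \ref{onesec}, and Theorems \ref{clique} and \ref{grow} in Section \ref{cliquesec}. Sections \ref{largesec} and \ref{pairsec} prove Theorems \ref{order} and \ref{pairs}. Some open questions are collected at the end.

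\section{Two samples from one graphon}\label{onesec}
A \emph{$k$-candidate} is a bijection between $k$ vertices of $\Gamma_1$ and $k$ vertices of $\Gamma_2$, regarded as a set of $k$ pairs. It is a \emph{match} if it is an isomorphism of the induced subgraphs. Thus $\lambda_k(N)$ is the expected number of $k$-matches in $[N]$. A \emph{slot} is an unordered pair of vertices of the same graph. The \emph{data} of a set of vertices are their types and the edges among them. Given the data of one set, the law of the data of another depends only on the data of the intersection.

Logarithms are natural. The letter $c$, without a subscript, denotes positive constants that may depend on the graphons and on fixed parameters. Error terms $o(\cdot)$ refer to $k\to\infty$ and are uniform in the sets and types involved.

We begin with two general lemmas. Let $w$ be symmetric and measurable, with $0\le w\le\beta$. For $x\in[0,1]^k$ and $S,T\subseteq[k]$, let
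\[
e_x(S,T):=\sum_{i\in S,\ j\in T,\ i\ne j}w(x_i,x_j),\qquad e_x:=e_x([k],[k]).
\]
The first lemma says that if $e_x$ is nearly minimal, then \emph{every} vertex contributes nearly its full share. The functional $h(w)$, and its comparison with finite configurations, go back to \cite{dhm}.

\begin{lmm}\label{energy}
Let $h=h(w)$. For almost every $x\in[0,1]^k$, we have $e_x\ge hk^2-\beta k$. If in addition $\ve\ge k^{-1/2}$ and $e_x(\{i\},[k])<(h-(1+2\beta)\ve)k$ for some $i$, then $e_x\ge(h+\ve^2)k^2$.
\end{lmm}
\begin{proof}
For almost every $x$, each $(x_i,x_j)$ with $i\ne j$ is a Lebesgue point of $w$. Given $t_1,\ldots,t_k>0$, take $f$ to be the mixture of the uniform densities on $[x_i-r,x_i+r]$ with weights proportional to $t_i$. Letting $r\to0$ gives
\[
\sum_{i\ne j}t_it_jw(x_i,x_j)+\beta\sum_it_i^2\ge h\Bigl(\sum_it_i\Bigr)^2.
\]
The first claim is the case $t_1=\cdots=t_k=1$. For the second, increase $t_i$ to $1+s$, where $s=\ve k$. Since $k+2s+s^2\le4s^2$, we get
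\[
e_x\ge h(k+s)^2-2s\,e_x(\{i\},[k])-4\beta s^2\ge hk^2+s^2.\qedhere
\]
\end{proof}

\begin{lmm}\label{tauber}
Suppose that $u_k=(h/2+o(1))k^2$ with $h\ge0$, and that $u_{k+1}-2u_k+u_{k-1}\le\beta$ for all $k\ge1$, where $\beta\ge0$. Then $u_{k+1}-u_k=(h+o(1))k$. Consequently $u_k-u_{k-a}\le(h+o(1))ka$, uniformly in $0\le a\le k$.
\end{lmm}
\begin{proof}
Let $d_k=u_{k+1}-u_k$ and $j=\lfloor\ve k\rfloor$. The hypothesis on second differences gives
\[
u_{k+j}-u_k-\beta j^2\le jd_k\le u_k-u_{k-j}+\beta j^2.
\]
Divide by $jk$, let $k\to\infty$, and then let $\ve\to0$. The last claim holds because $\max_{i\le k}d_i\le(h+o(1))k$.
\end{proof}

For the rest of this section, $w$ and $h$ are as in Theorem \ref{lln}, so that we may take $\beta=1$. A slot with edge probability $p$ has \emph{weight} $-\log(p^2+(1-p)^2)$. By the Cauchy--Schwarz inequality, two independent slots with weights $w_1$ and $w_2$ agree with probability at most $e^{-(w_1+w_2)/2}$. Hence, for a candidate whose two sides have types $x$ and $y$,
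\begin{equation}\label{cs}
\pp(\text{match}\mid x,y)\le e^{-(e_x+e_y)/4}.
\end{equation}

\begin{prop}\label{ck}
For every graphon, $c_k=e^{-(h/2+o(1))k^2}$ and $c_{k+1}c_{k-1}\ge c_k^2/2$. Consequently,
\begin{equation}\label{ratio}
c_{k+1}/c_k=e^{-(h+o(1))k},\qquad c_{k-a}\le c_ke^{(h+o(1))ka}\quad(0\le a\le k).
\end{equation}
\end{prop}
\begin{proof}
The upper bound on $c_k$ follows from \eqref{cs} and Lemma \ref{energy}. For the lower bound, let $P$ be the law of $G(k,W)$, so that $c_k=\sum_HP(H)^2$. Take a bounded density $f$ and put $q=W^2/(W^2+(1-W)^2)$. Let $Q$ be the law of the graph on $[k]$ with types drawn from $f$ and edge probabilities given by $q$. By Jensen's inequality,
\[
\log c_k\ge\sum_HQ(H)\log\frac{P(H)^2}{Q(H)}=-2D(Q\|P)-\operatorname{Ent}(Q).
\]
Revealing the types can only increase relative entropy, so
\[
D(Q\|P)\le k\log\|f\|_\infty+\binom k2\ee D(q\|W),
\]
where the expectation is over two types drawn from $f$. Next, let $q_m$ be the conditional expectation of $q$ given the dyadic intervals of length $2^{-m}$ containing the two types. Conditioning on these intervals for all vertices gives $\operatorname{Ent}(Q)\le km\log2+\binom k2\ee\eta(q_m)$. By martingale convergence, $\operatorname{Ent}(Q)\le\binom k2\ee\eta(q)+o(k^2)$, a standard estimate \cite{janson}. Since $2D(q\|W)+\eta(q)=w$, and bounded densities suffice in the definition of $h$, the lower bound follows.

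For the second claim, let $H$ be a graph on $[k-1]$ with $P(H)>0$. Given the types of $1,\ldots,k-1$, let $p_H$ be the probability of $H$, and for $s\subseteq[k-1]$ let $g_s$ be the probability that a further vertex has neighborhood $s$ in $[k-1]$. Define a vector and a matrix by
\[
v_H(s)=\ee(p_Hg_s),\qquad K_H(s,s')=\ee(p_Hg_sg_{s'}).
\]
Then $c_k=\sum_H\|v_H\|^2$. Each entry of $K_H$ is the sum of the probabilities of two graphs on $[k+1]$, which differ in the slot $\{k,k+1\}$. So $\sum_H\|K_H\|^2\le2c_{k+1}$, in the Frobenius norm. With $u=v_H/\|v_H\|$,
\[
\|K_H\|\ge u^TK_Hu=\ee\bigl(p_H(u\cdot g)^2\bigr)\ge\frac{\|v_H\|^2}{P(H)}.
\]
Therefore $c_k\le\sum_HP(H)\|K_H\|\le(2c_{k-1}c_{k+1})^{1/2}$. Finally, \eqref{ratio} follows from Lemma \ref{tauber} with $u_k=-\log c_k$.
\end{proof}

Fix a sequence $\ve_k\to0$ with $\ve_k\ge k^{-1/2}$. Call $x\in[0,1]^k$ \emph{good} if $e_x(\{i\},[k])\ge(h-3\ve_k)k$ for every $i$. A match is good if the types on both of its sides are good. By \eqref{cs}, Lemma \ref{energy} and Proposition \ref{ck}, if $\ve_k\to0$ slowly enough, then a given $k$-candidate satisfies
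\begin{equation}\label{bad}
\pp(\text{match, but not good})\le e^{-(2hk^2+\ve_k^2k^2-k)/4}\le e^{-k}c_k
\end{equation}
for large $k$. For good $x$ and all $S\subseteq[k]$,
\begin{equation}\label{rows}
e_x(S,[k])\ge(h-o(1))k|S|,\qquad e_x(S,S^c)\ge(h-o(1))k|S|-|S|^2.
\end{equation}
We will also use the identity
\begin{equation}\label{ident}
e_x-e_x(S,S)=e_x(S^c,[k])+e_x(S,S^c).
\end{equation}

\begin{lmm}\label{extend}
Take a $k$-candidate, and condition on the data of $a$ of its vertices in $\Gamma_1$ and $b$ of its vertices in $\Gamma_2$. The conditional probability that it is a good match is at most $c_ke^{\phi(a)+\phi(b)}$, where $\phi(0)=0$ and
\[
\phi(a)=\min\{a^2/2+o(ka),\ hka/4+o(k^2)\}.
\]
\end{lmm}
\begin{proof}
Label the pairs of the candidate by $[k]$. Let $P_i(H)$ be the conditional probability that its side in $\Gamma_i$ has good types and induces $H$. The probability in question is $\sum_HP_1(H)P_2(H)\le\|P_1\|\|P_2\|$. So it suffices to show that $\|P_1\|^2\le c_ke^{2\phi(a)}$.

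Let $A$ be the set of the $a$ given vertices. Then $\|P_1\|^2$ is the probability that two independent extensions of the data of $A$ both have good types and give the same graph. Given good types, \eqref{rows} shows that the slots between $A$ and $A^c$ all agree with probability at most $e^{-(h-o(1))ka+a^2}$. This is conditionally independent of agreement inside $A^c$, an event whose unconditional probability is $c_{k-a}$. By \eqref{ratio},
\[
\|P_1\|^2\le c_{k-a}e^{-(h-o(1))ka+a^2}\le c_ke^{a^2+o(ka)}.
\]
Alternatively, use all slots that are not inside $A$. By \eqref{rows} and \eqref{ident},
\[
\|P_1\|^2\le\sup_{x\text{ good}}e^{-(e_x-e_x(A,A))/2}\le e^{-hk(k-a)/2+o(k^2)}=c_ke^{hka/2+o(k^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
Fix $\kappa>0$ and let $k=\lfloor\kappa\log N\rfloor$. If $\kappa>4/h$, then Proposition \ref{ck} gives $\pp(L_N\ge k)\le\lambda_k(N)\le1/N$ for large $N$.

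Suppose that $\kappa<4/h$. Then $\phi(a)\le(1-c)a\log N$ for all $a$; use the first bound on $\phi$ if $a\le\log N$ and the second otherwise. Among the $k$-candidates in $[N]$, a fraction at most $(k^2/N)^{a+b}$ share $a$ vertices of $\Gamma_1$ and $b$ vertices of $\Gamma_2$ with a given one. So the number $X$ of good $k$-matches in $[N]$ satisfies
\[
\ee X\ge(1-e^{-k})\lambda_k(N),\qquad \ee X^2\le\lambda_k(N)^2\Bigl(\sum_{a\ge0}(k^2N^{-c})^a\Bigr)^2.
\]
By Chebyshev's inequality, $\pp(L_N<k)\le N^{-c}$ for large $N$. The Borel--Cantelli lemma along powers of $2$, and the monotonicity of $L_N$, complete the proof.
\end{proof}

Now assume that $\delta\le W\le1-\delta$. Then $w\ge w_0$ for some constant $w_0>0$, and so $h>0$. The next lemma controls overlaps in the critical range. It allows two different sizes, which will be needed for Theorem \ref{grow}.

\begin{lmm}\label{overlap}
Fix $0<\xi\le h/10$. Suppose that $\log N=(h/4+o(1))k$ and $k-\sqrt k\le l\le k$. Let $M$ be a $k$-candidate, not necessarily in $[N]$. For an $l$-candidate $M'$, let $a$ and $b$ be the numbers of vertices that it shares with $M$ in $\Gamma_1$ and $\Gamma_2$, and let $g=|M\cap M'|$ be the number of common pairs. For large $k$, given that $M$ is a good match, the expected number of good $l$-matches $M'$ in $[N]$
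\begin{enumerate}
\item with $1\le a+b\le\xi k$ is at most $\lambda_l(N)N^{-1/2}$;
\item with $a+b>\xi k$ and $g\le(1-\xi)k$ is at most $e^{-ck^2}$;
\item with $(1-\xi)k<g<k$ is at most $e^{-ck}$, provided that $l=k$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) Condition on the data of $M$. By Lemma \ref{extend}, each such $M'$ is a good match with probability at most $c_le^{(\xi/2+o(1))k(a+b)}\le c_lN^{(a+b)/4}$. These $M'$ form a fraction at most $(k^2/N)^{a+b}$ of all $l$-candidates in $[N]$. Summing over $a$ and $b$ gives the claim.

(2) Condition on all types, and assume that those of $M$ and $M'$ are good. Link each slot in the domain of $M$ to its image under $M$, and do the same for $M'$. Both are matches exactly when the slots in each connected component agree. By H\"older's inequality, a component of $s\ge2$ slots with edge probabilities $p_1,\ldots,p_s$ agrees with probability
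\[
\prod_ip_i+\prod_i(1-p_i)\le\prod_i\bigl(p_i^s+(1-p_i)^s\bigr)^{1/s}.
\]
A slot of weight $w_i$ contributes the factor $e^{-w_i/2}$ if $s=2$, and at most $e^{-w_i/2-\theta}$ if $s\ge3$, where $\theta>0$ depends only on $\delta$.

A slot used by both candidates lies in a component of size two only if they link it to the same slot. Then either both of its ends belong to common pairs, or $M$ and $M'$ differ by a swap on it. So each graph has at most $\binom g2+k$ such slots, and at least $(a^2+b^2-2g^2)/2-O(k)$ slots lie in larger components.

By \eqref{rows} and \eqref{ident}, twice the total weight of the slots used in $\Gamma_1$ is at least
\[
hk^2+hk(k-a)+w_0a(k-a)-o(k^2),
\]
and similarly in $\Gamma_2$. The number of $M'$ with given $a,b$ is at most $4^kk!\,N^{2k-a-b}=e^{hk(2k-a-b)/4+o(k^2)}$. Also, $M$ is a good match with probability $e^{-hk^2/2+o(k^2)}$. All terms involving $h$ cancel, and the contribution of given $a,b,g$ to the conditional expectation is at most
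\[
\exp\Bigl(-\frac{w_0}4\bigl(a(k-a)+b(k-b)\bigr)-\frac\theta2(a^2+b^2-2g^2)+o(k^2)\Bigr).
\]
Since $g\le a$, we have $a^2-g^2\ge a(a-g)$, and likewise for $b$. So the exponent is at most $-c(a+b)(k-g)+o(k^2)$, which proves (2).

(3) Let $j=k-g$. Call a vertex \emph{new} if $M$ does not use it. Suppose that $M'$ has $s$ new vertices, and that $t$ pairs of $M'\setminus M$ contain no new vertex. Then $s+t\ge j$, and there are at most $(k+1)^{3j}N^s$ such $M'$. Condition on good types and on $M$ being a match. We use only the agreements required between pairs of $M'\setminus M$ and the $g$ common pairs.

First condition also on the edges inside $M$. The slots joining new vertices to vertices of common pairs are still independent, and each occurs in one required agreement. An agreement involving one or two of them has probability at most the product of their factors $e^{-w_i/2}$; for one slot this is the inequality $\max\{p,1-p\}\le(p^2+(1-p)^2)^{1/2}$. By goodness, the slots at each new vertex have total weight at least $(h-o(1))k-j\ge0.8hk$. So these agreements all hold with probability at most $e^{-0.4hks}\le N^{-3s/2}$.

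Next, let $(u,v)$ be one of the $t$ pairs with no new vertex, and put $u'=M^{-1}(v)\ne u$. If $M'$ is a match, then $u$ and $u'$ have the same neighbors among the $g$ vertices of $\Gamma_1$ in common pairs. The map $u\mapsto u'$ is injective and has no fixed point, so the pairs $\{u,u'\}$ contain a forest with at least $t/2$ edges. Given the types and that $M$ is a match, the slots in the domain of $M$ are independent, with edge probabilities in $[\delta^2,1-\delta^2]$. So these requirements hold with probability at most $(1-\delta^2)^{gt/2}$.

The contribution of given $j,s,t$ is therefore at most $(k+1)^{3j}e^{-ck(s+t)}\le(k+1)^{3j}e^{-ckj}$. Summing over $s,t\le2j$ and $j\ge1$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twopt}]
We use the Chen--Stein bound of \cite{agg}. Let $X=\sum_iI_i$ be a finite sum of indicators, where $I_i$ is independent of the family $(I_j)_{j\notin B_i}$ and $i\in B_i$. Then $|\pp(X=0)-e^{-\ee X}|\le b_1+b_2$, where
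\[
b_1=\sum_i\sum_{j\in B_i}\ee I_i\,\ee I_j,\qquad b_2=\sum_i\sum_{j\in B_i\setminus\{i\}}\ee(I_iI_j).
\]
Suppose that $\log N=(h/4+o(1))k$, and write $\lambda=\lambda_k(N)$. Let $X$ count good $k$-matches in $[N]$, and let $B_M$ consist of the candidates sharing a vertex with $M$. By Lemma \ref{overlap},
\[
b_1\le2k^2\lambda^2/N,\qquad b_2\le\lambda^2N^{-1/2}+\lambda e^{-ck}.
\]
Fix a sufficiently small $c'>0$. If $\lambda\le e^{c'k}$, apply the Chen--Stein bound and \eqref{bad}. Otherwise, apply Chebyshev's inequality with $\operatorname{Var}X\le\lambda+b_2$. In both cases we obtain
\begin{equation}\label{poisson}
\bigl|\pp(L_N<k)-e^{-\lambda_k(N)}\bigr|\le e^{-ck}\quad\text{when }\log N=(h/4+o(1))k.
\end{equation}

By Proposition \ref{ck}, $k_N\sim(4/h)\log N$, and for $k\sim k_N$,
\[
\frac{\lambda_{k+1}(N)}{\lambda_k(N)}=\frac{(N-k)^2}{k+1}\cdot\frac{c_{k+1}}{c_k}=N^{-2+o(1)}.
\]
Thus $\lambda_{k_N-1}(N)\ge N^{1-o(1)}$, while $\lambda_{k_N+1}(N)<1/N$. The two displayed claims of the theorem follow from \eqref{poisson}. For the last claim, let $N$ be the least integer with $\lambda_k(N)\ge1$. Since $\lambda_k(N)/\lambda_k(N-1)\to1$, we have $\lambda_k(N)\to1$, and so $\pp(L_N<k)\to1/e$.
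\end{proof}

\section{Cliques and champions}\label{cliquesec}
The tools of the previous section have two further uses. For cliques the argument is shorter, since there is no bijection to keep track of.

\begin{proof}[Proof of Theorem \ref{clique}]
In this proof only, let $w=-\log W$ and $h=h(w)$. Then $0<w_0\le w\le\beta$ for some constants $w_0,\beta$. The chance that $G(k,W)$ is complete is $t_k=\ee e^{-e_x/2}$. Lemma \ref{energy} bounds $t_k$ from above. For any bounded density $f$, Jensen's inequality gives
\[
t_k\ge\|f\|_\infty^{-k}\exp\Bigl(-\binom k2\iint w(x,y)f(x)f(y)\,dx\,dy\Bigr).
\]
Hence $t_k=e^{-(h/2+o(1))k^2}$. Given the types of $k-1$ vertices, let $p$ be the probability that they form a clique, and $g$ the probability that a further vertex is joined to all of them. Then
\[
t_{k+1}t_{k-1}\ge\delta\,\ee(pg^2)\,\ee p\ge\delta t_k^2.
\]
So Lemma \ref{tauber} shows that \eqref{ratio} holds for $t_k$. It follows that $j_N\sim(2/h)\log N$, and that $\mu_{k+1}(N)/\mu_k(N)=N^{-1+o(1)}$ for $k\sim j_N$. Take such a $k$.

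Call a $k$-clique good if its types satisfy $e_x(\{i\},[k])\ge(h-(1+2\beta)\ve_k)k$ for all $i$. If $\ve_k\to0$ slowly enough, Lemma \ref{energy} shows that the other cliques contribute at most $e^{-k}t_k$ to $t_k$. Condition on the data of a good clique, and consider another $k$-set meeting it in a set $A$ of size $a$. Fix a small $\xi>0$.

As in Lemma \ref{extend}, the second set is a good clique with probability at most
\[
t_{k-a}e^{-(h-o(1))ka+\beta a^2}\le t_ke^{\beta a^2+o(ka)}.
\]
Such sets form a fraction at most $(k^2/N)^a$ of all $k$-sets. So the range $1\le a\le\xi k$ contributes at most $\mu_k(N)N^{-1/2}$ to the expected number of good cliques. By \eqref{ident}, the same probability is also at most
\[
\sup_{x\text{ good}}e^{-(e_x-e_x(A,A))/2}\le e^{-((h-o(1))k+w_0a)(k-a)/2}.
\]
There are at most $(kN)^{k-a}$ such sets, and $\log N=(h/2+o(1))k$. So the range $\xi k<a<k$ contributes at most $e^{-ck}$. The argument for \eqref{poisson} now shows that there is no $k$-clique with probability $e^{-\mu_k(N)}+o(1)$. Since $\mu_{j_N-1}(N)\ge N^{1/2-o(1)}$ and $\mu_{j_N+1}(N)<N^{-1/2}$, the theorem follows.
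\end{proof}

We return to common subgraphs. A new record cannot resemble the previous one, because a positive fraction of its vertices arrived after the previous one was set. Lemma \ref{overlap} rules out all smaller overlaps.

\begin{proof}[Proof of Theorem \ref{grow}]
Let $n_k$ be the least $N$ with $\lambda_k(N)\ge k$. Then $\lambda_k(n_k)\sim k$ and $n_k\sim(k!/c_k)^{1/(2k)}$. With $u_k=-\log c_k$, Proposition \ref{ck} gives
\[
\log\frac{n_{k+1}}{n_k}=\frac{k(u_{k+1}-u_k)-u_k}{2k(k+1)}+o(1)\to\frac h4.
\]
By \eqref{bad}, \eqref{poisson} and the Borel--Cantelli lemma, almost surely, for all large $k$ we have $\tau_k\le n_k$ and every $k$-match in $[n_k]$ is good. Also, $\pp(\tau_k\le(1-\ve)n_k)\le(1-\ve)^{2k}\lambda_k(n_k)$, which is summable. Thus $\tau_k/n_k\to1$, and the first claim follows.

For disjointness, we bound three expectations. First, let $l_0=\lfloor k-\sqrt k\rfloor$. The expected number of $k$-matches in $[n_k]$ that use a vertex of $[n_{l_0}]$ is at most $2k\lambda_k(n_k)n_{l_0}/n_k\le e^{-c\sqrt k}$. This takes care of $V_1,\ldots,V_{l_0}$.

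Second, the expected number of $k$-matches in $[n_k]$ with at least $(1-\xi)k$ of their $\Gamma_1$-vertices in $[n_{k-1}]$ is at most
\[
\lambda_k(n_k)\binom k{\lceil(1-\xi)k\rceil}\Bigl(\frac{n_{k-1}}{n_k}\Bigr)^{(1-\xi)k}\le e^{-ck},
\]
if $\xi$ is small enough.

Third, let $l_0<l<k$. Consider a good $k$-match in $[n_k]$ and a good $l$-match in $[n_l]$ that share a vertex but have at most $(1-\xi)k$ common pairs. By parts (1) and (2) of Lemma \ref{overlap}, the expected number of such pairs of matches is at most $\lambda_k(n_k)(\lambda_l(n_l)n_l^{-1/2}+e^{-ck^2})\le e^{-ck}$. The case of more common pairs is covered by the second bound. All three bounds are summable over $k$ and $l$, and this proves disjointness.

Finally, suppose that an isomorphism $\sigma$ violates the last claim. List its pairs $(u,\sigma(u))$ in order of their larger entry. By Theorem \ref{lln}, there are an integer $K$ and a rational $\ve>0$ such that, for all $i$, both entries of the $i$th pair are at most $Ke^{hi/(2+\ve)}$. The probability that some $k$-match obeys these bounds for $i=1,\ldots,k$ is at most $K^{2k}e^{hk(k+1)/(2+\ve)}c_k$, which tends to zero. A countable union over $K$ and $\ve$ completes the proof.
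\end{proof}

\section{Large common subgraphs}\label{largesec}
Graphons that come close to $0$ or $1$ show a wide range of behavior. McKinley \cite{mckinley} gives many examples for the clique number. In this generality we use a planting argument, following the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{mnsz}. We plant one common subgraph, and show that there is another which mostly avoids it.

\begin{proof}[Proof of Theorem \ref{order}]
The upper bound holds because $\pp(L_N\ge k)\le z_k$. For the lower bound, write $k=k_*$. Each $\pi_j$ is positive, so $k\to\infty$ as $N\to\infty$. Since $z_{k-a}\le z_k$ and $(k)_a\ge(k/e)^a$,
\begin{equation}\label{maximal}
\pi_{k-a}\le\pi_k(eN/k)^{2a}\qquad(0\le a\le k).
\end{equation}
Let $n=1000N$. Let $X$ be the number of pairs $(S,T)$ of $k$-subsets of $[n+k]$ with $\Gamma_1[S]\cong\Gamma_2[T]$. Put $J=\{n+1,\ldots,n+k\}$, and let $Q$ be the law of the two graphs conditioned on $\Gamma_1[J]\cong\Gamma_2[J]$. This conditioning does not affect the graphs on $[n]$. By symmetry, the law of $X$ under $Q$ is its size-biased law. So $Q(X\le t\,\ee X)\le t$ for all $t>0$.

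Condition on the data of $J$ in both graphs. Let $|S\cap J|=a$, and let $P_S$ be the conditional law of the isomorphism class of $\Gamma_1[S]$. Let $P_S'$ be the law of its isomorphism class as a graph with the marked subset $S\cap J$. Each unmarked class comes from at most $2^k$ marked classes. If two marked graphs are isomorphic, then so are their unmarked parts. Hence
\[
\|P_S\|^2\le2^k\|P_S'\|^2\le2^k\pi_{k-a}.
\]
If $|T\cap J|=b$, then \eqref{maximal} and the Cauchy--Schwarz inequality give
\[
Q(\Gamma_1[S]\cong\Gamma_2[T])\le2^k\pi_k(eN/k)^{a+b}.
\]
The fraction of $k$-sets meeting $J$ in $a$ points is at most $\binom ka(k/n)^a$. So the number $Y$ of pairs counted by $X$ with $a+b\ge k/2$ satisfies
\[
\ee_QY\le8^k(e/1000)^{k/2}\,\ee X\le2^{-k}\,\ee X.
\]
Thus $Y<2^{-k/2}\ee X<X$ with $Q$-probability at least $1-2^{1-k/2}$. In that case some $k$-match uses fewer than $k/2$ vertices from the two copies of $J$. Deleting the pairs that contain them gives $L_n>k/2$.

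Now relabel each graph on $[n]$ by an independent uniform permutation. Each pair of a given match lands in $[N]^2$ with probability $10^{-6}$, and these events are negatively correlated. By Chebyshev's inequality, $L_N\ge10^{-7}k$ with probability tending to one.

It remains to check the two special cases. In the first, put $K=N^{2/(2+\alpha)}$. Then $\log z_j=j((2+\alpha)\log(K/j)+O(1))$. This is at most $-K$ when $j/K$ is large. Its maximum is at least $cK$, while it is $O(\ve\log(1/\ve)K)$ for $j\le\ve K$. So $k^*=O(K)$ and $k_*\ge cK$. In the second case, put $K=(\log N)^{1/(\gamma-1)}$. Then $\log z_j=2j\log N-\Theta(j^\gamma)$ for large $j$. Again $k^*=O(K)$, and $2k_*\log N\ge\log z_{k_*}\ge cK\log N$.
\end{proof}

\section{Two different graphons}\label{pairsec}
When $U\ne W$, the expected number of matches can give the wrong answer. Surya, Warnke and Zhu \cite{swz} discovered this for constant graphons: the graphs that dominate the expectation may be absent from one of the two samples. This led them to three constraints, one for each graph and one for the two together. In the definition of $\rho$, there is a constraint for each way of retaining one part of the match in $\Gamma_1$ and another part in $\Gamma_2$.

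Until the last paragraphs of this section, $U$ and $W$ are continuous graphons. They take values in some interval $[\delta,1-\delta]$. Write $\rho=\rho(U,W)$. Taking $A$ and $B$ to be everything shows that $\rho\ge\delta/4$, because
\[
D(q\|p)+D(q\|p')+\eta(q)\ge-\log(pp'+(1-p)(1-p'))\ge\delta
\]
for $p,p'\in[\delta,1-\delta]$.

\begin{prop}\label{pairlln}
$L_N/\log N\to1/\rho$ in probability.
\end{prop}
\begin{proof}
Fix a small $\ve>0$. For the upper bound, let $k=\lceil\log N/(\rho-2\ve)\rceil$. Partition both type spaces into finitely many cells, so that $U$, $1-U$, $W$ and $1-W$ vary by a factor at most $e^\ve$ on each product of cells. Choose a point in each cell. Classify the pairs of a $k$-match by the cells of their two types, and record the class sizes and the numbers of edges within and between classes. There are $k^{O(1)}$ possible records.

Each record defines a profile on its nonempty classes, with $q_{ij}$ the edge densities (chosen arbitrarily inside a singleton class). Choose $A,B$, not both empty, with $\Phi(A,B)\ge\rho(m(A)+m(B))$, and put $a=km(A)$ and $b=km(B)$. A match with this record yields lists of $a$ vertices in $\Gamma_1$ and $b$ vertices in $\Gamma_2$ that have the prescribed cells and edge counts, and agree on the classes in $A\cap B$. On $s$ slots there are at most $e^{s\eta(q)}$ edge patterns of density $q$, and each has probability $e^{-s(D(q\|p)+\eta(q))}$ when the edge probability is $p$. So the expected number of such pairs of lists is at most
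\[
N^{a+b}\exp\bigl(-k^2\Phi(A,B)+\ve k(a+b)+O(a+b)\bigr)\le e^{-(\ve k-O(1))(a+b)}.
\]
Since $a+b\ge1$, summing over records gives $\pp(L_N\ge k)\to0$.

For the lower bound, let $k=\lfloor\log N/(\rho+6\ve)\rfloor$. Fix a profile whose maximum ratio is less than $\rho+\ve$. By continuity we may assume that $0<q_{ij}<1$. Split $[k]$ into classes of sizes $m_ik+O(1)$. Each pair $e\subseteq[k]$ then inherits values $q_e,U_e,W_e$ from the profile. For $S,T\subseteq[k]$, let
\[
\Psi(S,T):=\sum_{e\subseteq S}D(q_e\|U_e)+\sum_{e\subseteq T}D(q_e\|W_e)+\sum_{e\subseteq S\cap T}\eta(q_e).
\]
We claim that, for large $k$,
\begin{equation}\label{super}
\Psi(S,T)-(\rho+2\ve)k(|S|+|T|)\le0\quad\text{for all }S,T.
\end{equation}
The left side is supermodular in $(S,T)$, so its maximizers are closed under unions. The largest maximizer is therefore invariant under permutations within classes, and its $S$ and $T$ are unions of classes. For these, \eqref{super} follows from the choice of the profile.

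Let $P$ be the law of the data of $k$ labeled vertices from each graph. Define another law $Q$ as follows. The types are independent, and those in class $i$ are conditioned to lie in small fixed balls around $x_i$ and $y_i$. Independently of the types, both graphs equal one graph $H$, which has independent edges with probabilities $q_e$. Let $\Lambda=dQ/dP$. Let $\Lambda_{S,T}$ be the corresponding density for the data of $S$ in the first graph and $T$ in the second. If the balls are small enough, then under $Q$,
\[
\log\Lambda_{S,T}\le Z_{S,T}+(\ve k+O(1))(|S|+|T|).
\]
Here $Z_{S,T}$ is the log-likelihood ratio of the edges, computed with $U_e$ and $W_e$ in place of the true probabilities. It is a sum of at most $(|S|+|T|)^2$ independent bounded terms, and its mean is $\Psi(S,T)$. By Hoeffding's inequality, it exceeds its mean by more than $\ve k(|S|+|T|)$ with probability at most $e^{-ck^2}$. Put $R=e^{(\rho+5\ve)k}\le N^{1-c}$. By \eqref{super} and a union bound, the event
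\[
E:=\{\Lambda_{S,T}\le R^{|S|+|T|}\text{ for all }S,T\}
\]
has $Q(E)\to1$.

Let $X$ be the average of $\Lambda1_E$ over all pairs of lists of $k$ distinct vertices in $[N]$, one list from each graph. Then $\ee X=Q(E)$, and $X>0$ implies $L_N\ge k$. Given the data of $S$ and $T$, the conditional $P$-expectation of $\Lambda1_E$ is at most $\Lambda_{S,T}1\{\Lambda_{S,T}\le R^{|S|+|T|}\}\le R^{|S|+|T|}$. Summing over the positions at which a second pair of lists meets the first, we get
\[
\ee X^2\le\sum_{S,T}(kR/N)^{|S|+|T|}=(1+kR/N)^{2k}\to1.
\]
Hence $\pp(X>0)\to1$.
\end{proof}

To bound the fluctuations we use a sharp threshold in the number of vertices. The argument follows Kahn, Kalai and Linial \cite{kkl}, with the hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite{kllm} in place of the classical one. Give a finite cube $\{0,1\}^V$ the $p$-biased product measure, with $p\le1/2$. Let $\partial_vF$ be the value of $F$ with coordinate $v$ set to $1$, minus its value with $v$ set to $0$. Let $\partial_S=\prod_{v\in S}\partial_v$. In terms of the orthonormal Fourier expansion,
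\begin{equation}\label{fourier}
\|\partial_SF\|_2^2=(p(1-p))^{-|S|}\sum_{T\supseteq S}\widehat F(T)^2.
\end{equation}
The theorem of \cite{kllm} states that $\|T_{1/5}F\|_4^4\le\|F\|_2^2\max_{S\subseteq V}\|\partial_SF\|_2^2$, where $T_{1/5}$ multiplies $\widehat F(S)$ by $5^{-|S|}$. In particular, if $F$ has degree at most $d$, then
\begin{equation}\label{hyper}
\|F\|_4^4\le625^d\,\|F\|_2^2\max_{|S|\le d}\|\partial_SF\|_2^2.
\end{equation}

Let $P_k(n)$ be the probability that there is a $k$-match when the two graphs have independent Poisson$(n)$ numbers of vertices.

\begin{prop}\label{sharp}
For every $C$ there is $c>0$ such that, for large $N$, $1\le k\le C\log N$ and $N/2\le n\le2N$,
\[
nP_k'(n)\ge c\,(\log N)\,P_k(n)(1-P_k(n)).
\]
\end{prop}
\begin{proof}
Call a vertex \emph{pivotal} if a $k$-match exists and every $k$-match uses it. Each graph has at most $k$ pivotal vertices. Differentiating the Poisson weights shows that $nP_k'(n)$ is their expected total number. Let $d=\lfloor c'\log N\rfloor$, where $c'>0$ is small.

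Suppose that at most $d+1$ vertices have arbitrary prescribed data, and that each graph has at least $N/4$ further vertices, sampled in the ordinary way. We claim that any prescribed vertex $v$ is pivotal with probability at most $N^{-2/3}$.

To see this, replace $v$ by an ordinary vertex $v'$. Fix $\ve>0$. By compactness and full support, with probability at least some $c_\ve>0$ the edge probabilities of $v'$ are uniformly within $\ve\delta$ of those of $v$. In that case the edges can be coupled so that, given everything else, $v'$ copies each adjacency of $v$ to an ordinary vertex independently, with probability at least $1-\ve$. It copies all adjacencies to prescribed vertices with probability at least $\delta^d$. If $v$ is pivotal, and $v'$ copies its adjacencies within one chosen match, then $v'$ is pivotal after the replacement. By exchangeability, $v'$ is pivotal with probability at most $4k/N$. So
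\[
c_\ve(1-\ve)^k\delta^d\,\pp(v\text{ is pivotal})\le4k/N.
\]
Taking $\ve$ and $c'$ small proves the claim.

Now keep $N,n,k$ fixed. Sample host graphs $G(K,U)$ and $G(K,W)$, where $K\to\infty$, and let $V$ be their combined vertex set. Select each vertex with probability $p=n/K$. Let $f:\{0,1\}^V\to\{0,1\}$ indicate that the selected vertices contain a $k$-match.

Take $v\in V$ and $S\subseteq V\setminus\{v\}$ with $|S|\le d$. Consider the mean of $\partial_vf$ when the coordinates in $S$ are set to given values. This is a function of the hosts. Given the data of $S\cup\{v\}$, its expectation is at most $2N^{-2/3}$, by the claim and a binomial tail bound. Changing the type and edges of one other vertex changes it by at most $p$. Apply Azuma's inequality, exposing one vertex at a time, and take a union bound over the $O(K^{d+1})$ choices. With probability tending to one as $K\to\infty$, all these means are at most $N^{-1/2}$. Fix hosts with this property.

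The function $g=\partial_vf$ takes values in $\{0,1\}$, and $\|\partial_Sg\|_2^2\le4^dN^{-1/2}$ for $|S|\le d$. Let $F$ be its part of degree at most $d$. By \eqref{fourier}, $F$ obeys the same bounds. H\"older's inequality and \eqref{hyper} give
\[
\|F\|_2^2=\langle F,g\rangle\le\|F\|_4(\ee g)^{3/4}\le(2500^dN^{-1/2})^{1/4}\,\ee g\le N^{-1/10}\,\ee g,
\]
if $c'$ is small. Let $I=\sum_T|T|\widehat f(T)^2=p(1-p)\sum_v\ee\partial_vf$. Summing the last display over $v$ gives $\sum_{1\le|T|\le d}\widehat f(T)^2\le N^{-1/10}I$. The terms with $|T|>d$ sum to at most $I/d$. Therefore
\[
\operatorname{Var}f\le\frac{2I}d\le\frac2d\,p\sum_v\ee\partial_vf.
\]
Here $p\sum_v\ee\partial_vf$ is the expected number of pivotal vertices among those selected. As $K\to\infty$, its average over the hosts tends to $nP_k'(n)$. By Azuma's inequality again, $\ee f\to P_k(n)$ in probability. This proves the proposition.
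\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
The limit was found in Proposition \ref{pairlln}. For the tail bound we may assume that $N$ is large. An $r$-candidate is a match with probability at most $(1-\delta)^{\binom r2}$. So there is $C_0\ge1$ such that $\pp(L_{2N}\ge r)\le e^{-r}$ for $r\ge C_0\log N$. Let $\ell=\ell_N$ be the largest $k$ with $P_k(N)\ge1/2$; then $\ell\le C_0\log N$. It remains to treat integers $r$ with $24eC_0\le r\le C_0\log N$.

Put $s=r/(24eC_0)$. Integrating Proposition \ref{sharp} gives
\[
P_{\ell+1}(Ne^{-s/\log N})\le e^{-cs},\qquad1-P_\ell(Ne^{s/\log N})\le e^{-cs}.
\]
Let $n_-=\lceil N(1-2s/\log N)\rceil$ and $n_+=\lfloor N(1+2s/\log N)\rfloor$. With probability at least $1/2$, both Poisson sizes are at least $n_-$ in the first case, and at most $n_+$ in the second. So
\[
\pp(L_{n_-}>\ell)\le2e^{-cs},\qquad\pp(L_{n_+}<\ell)\le2e^{-cs}.
\]
Take a match of size at most $3C_0\log N$, and delete a uniformly chosen fraction at most $2s/\log N$ of the vertices of each graph. The chance that the match loses $r$ or more vertices is at most $(12eC_0s/r)^r=2^{-r}$. Passing in this way from $n_+$ to $N$, and from $N$ to $n_-$, we get
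\[
\pp(L_N\le\ell-r)\le2e^{-cs}+2^{-r},\qquad\pp(L_N\ge\ell+r)\le2\pp(L_{n_-}>\ell)\le4e^{-cs}.
\]
This proves the tail bound.

For the counterexample, let $U\equiv1/2$, and first let $W$ be any block model with values in $\{0.01,0.99\}$. In the definition of $\rho$, average the ratio for $(A,B)=(\text{all},\text{all})$ and the ratio for $(\text{all},\emptyset)$, with weights $1-t$ and $t$. The result is $(\log2)/4$ plus one quarter of a weighted mean of the numbers
\[
(1-t)D(q_{ij}\|W(y_i,y_j))+t(\log2-2\eta(q_{ij})).
\]
Since $2\eta(0.01)<\log2$, for small $t$ these are bounded below by a positive absolute constant. So $1/\rho(U,W)<\kappa$ for some absolute constant $\kappa<4/\log2$. Fix $\kappa'$ with $\kappa<\kappa'<4/\log2$.

Start with $W_1\equiv0.01$. Given the block model $W_j$, use Proposition \ref{pairlln} to choose $N_j$, larger than all sizes chosen earlier, such that $\pp(L_{N_j}\le\kappa\log N_j)>1-2^{-j}$. Put $t_j=2^{-j}/N_j$. If $W_j$ is changed to $1/2$ on $[0,t_j]^2$, then Theorem \ref{lln}, applied to the vertices with types in $[0,t_j]$, gives $N_j'>N_j$ with
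\begin{equation}\label{osc}
\pp(L_{N_j'}\ge\kappa'\log N_j')>1-2^{-j}.
\end{equation}
Instead, divide $[0,t_j]^2$ into a fine grid, and fill its cells symmetrically with independent fair choices of $0.01$ and $0.99$. As the mesh tends to zero, the law of the $N_j'$-vertex sample, averaged over the filling, converges to its law for the value $1/2$. So some filling satisfies \eqref{osc}. Call the resulting block model $W_{j+1}$.

The $W_j$ converge almost everywhere to a graphon $W$ that differs from $W_j$ only on $[0,t_j]^2$. Replacing $W_j$ by $W$ at size $N_j$, or $W_{j+1}$ by $W$ at size $N_j'$, changes probabilities by at most $2^{-j}$. Thus, with probability tending to one, $L_N/\log N$ is at most $\kappa$ along $(N_j)$ and at least $\kappa'$ along $(N_j')$.
\end{proof}

\section{Remarks and problems}
The assumption that $W$ stays away from $1$ cannot be dropped from Theorem \ref{clique}. Take two equal blocks, with edge probability $1/2$ inside each and $1$ between them. The clique number is then the sum of the clique numbers of the two blocks, and along a subsequence it takes three values with positive limiting probability. Is $L_N$ concentrated on a bounded number of values for every graphon with $h>0$?

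For different continuous graphons we have proved bounded fluctuations, but not two-point concentration, which is known in the constant case \cite{swz}. Can two different block models require three values?

The factor $1/2$ in Theorem \ref{grow} also appears in work on algorithms. Gamarnik, R\'acz and Schoenbach \cite{grs} showed that, for $W\equiv1/2$, online algorithms reach half of $L_N$ and no more. It would be interesting to know whether this holds for every graphon with $h>0$.

The two bounds of Theorem \ref{order} have the same order in the cases stated there. We do not have a formula for the order of $L_N$ when $\pi_k$ decays irregularly. Nor do we know the analogue of Theorem \ref{twopt} for limits of hypergraphs, where pairs of vertices have latent types as well.

\begin{thebibliography}{99}

\bibitem{agg} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.

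\bibitem{bch} K.~Bogerd, R.~M.~Castro and R.~van der Hofstad. Cliques in rank-1 random graphs: the role of inhomogeneity. \emph{Bernoulli} 26 (2020), 253--285.

\bibitem{be} B.~Bollob\'as and P.~Erd\H{o}s. Cliques in random graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 419--427.

\bibitem{cd} S.~Chatterjee and P.~Diaconis. Isomorphisms between random graphs. \emph{J. Combin. Theory Ser. B} 160 (2023), 144--162.

\bibitem{dky} D.~Diamantidis, T.~Konstantopoulos and L.~Yuan. A combinatorial approach to phase transitions in random graph isomorphism problems. Preprint, 2024.

\bibitem{dhm} M.~Dole\v{z}al, J.~Hladk\'y and A.~M\'ath\'e. Cliques in dense inhomogeneous random graphs. \emph{Random Structures Algorithms} 51 (2017), 275--314.

\bibitem{grs} D.~Gamarnik, M.~Z.~R\'acz and G.~Schoenbach. Optimal hardness of online algorithms for large common induced subgraphs. arXiv:2605.03893, 2026.

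\bibitem{janson} S.~Janson. \emph{Graphons, cut norm and distance, couplings and rearrangements.} NYJM Monographs 4, 2013.

\bibitem{kkl} J.~Kahn, G.~Kalai and N.~Linial. The influence of variables on Boolean functions. \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{kllm} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} 37 (2024), 245--279.

\bibitem{lenoir} T.~Lenoir. Isomorphisms between random $d$-hypergraphs. Preprint, 2024.

\bibitem{lovasz} L.~Lov\'asz. \emph{Large networks and graph limits.} American Mathematical Society, 2012.

\bibitem{matula} D.~W.~Matula. The largest clique size in a random graph. Technical report, Southern Methodist University, 1976.

\bibitem{mckinley} G.~McKinley. Superlogarithmic cliques in dense inhomogeneous random graphs. \emph{SIAM J. Discrete Math.} 33 (2019), 1772--1800.

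\bibitem{mnsz} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik. A second moment proof of the spread lemma. arXiv:2209.11347, 2022.

\bibitem{swz} E.~Surya, L.~Warnke and E.~Zhu. Isomorphisms between dense random graphs. arXiv:2305.04850, 2023.

\bibitem{hyper} The largest common induced subhypergraph of two random hypergraphs with possibly different parameters. arXiv:2612.08970, 2026.

\end{thebibliography}
\end{document}
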